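\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sd}{\mathsf d}
\newcommand{\dLa}{d_{\mathrm{La}}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Contractivity and uniqueness for the radial Landau--Coulomb equation]{A contractive distance and unconditional uniqueness for the radial Landau--Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit distance in which the homogeneous Landau equation with Coulomb potential is a contraction on radially symmetric distributions. We deduce that every radial probability measure with finite energy is the initial datum of exactly one radial weak solution. No integrability or entropy bound is assumed, either on the datum or on the solution. In particular, radial H-solutions are unique. For data with six moments we also obtain a H\"older stability estimate in the $2$-Wasserstein distance which is uniform in time.

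In contrast, the metric in which the Landau equation is the gradient flow of the entropy is not contractive, even up to a constant. We prove this for the Coulomb potential and for Maxwellian molecules, answering in these two cases a question of Caja-Lopez, Delgadino, Gualdani and Taskovic.
\end{abstract}

\keywords{Landau equation, Coulomb potential, contractivity, uniqueness, H-solutions, Wasserstein distance, Landau metric.}

\maketitle

\section{Introduction}

We study the space-homogeneous Landau equation in $\R^3$,
\begin{equation}\label{L}
\partial_t f=\operatorname{div}_v\int_{\R^3}a(v-w)\big(f(w)\nabla f(v)-f(v)\nabla f(w)\big)\,dw,\qquad a(z)=|z|^{2+\gamma}K(z),
\end{equation}
where $K(z)=\Id-z\otimes z/|z|^2$. Unless stated otherwise $\gamma=-3$, which is the Coulomb case. For Maxwellian molecules, $\gamma=0$, two structural facts are classical: the Fisher information decreases, and the flow contracts the $2$-Wasserstein distance. The second goes back to Tanaka's work on the Boltzmann equation \cite{Tanaka}. Guillen and Silvestre \cite{GS} extended the first to the Coulomb case, deduced global regularity, and asked what becomes of the second.

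This question is tied to uniqueness. Villani's H-solutions \cite{Villani} exist for all data with finite mass, energy and entropy, and it is not known whether they are unique. The Wasserstein estimate of Fournier \cite{Fournier}, reproved by duality in \cite{CDGT}, requires both solutions to be in $L^1_tL^\infty_v$. Other uniqueness theorems assume a Prodi--Serrin condition on the solutions \cite{CG,ABDL}, or an initial datum in a weighted critical space, $L^{3/2}$ in \cite{GGL} and $H^{-1/2}$ in \cite{HJL}. The weak-strong principle of \cite{Tabary} requires a smooth datum. For rougher data there are solutions which are smooth for $t>0$ \cite{DGGL,Ji}, but two such solutions could separate at $t=0$.

We settle the uniqueness problem for radially symmetric solutions by finding a distance which the Coulomb flow contracts. Our results are stated in three theorems.

The first one concerns uniqueness. For a test function $\varphi$ and $v\ne w$ put
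\[
\mathcal L\varphi(v,w):=a(v-w):\big(D^2\varphi(v)+D^2\varphi(w)\big)-4\,\frac{v-w}{|v-w|^3}\cdot\big(\nabla\varphi(v)-\nabla\varphi(w)\big),
\]
and put $\mathcal L\varphi(v,v):=0$. A \emph{radial weak solution} is a narrowly continuous curve $(f_t)_{t\ge0}$ of rotation invariant probability measures such that, for every radial $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi\,df_t=\Lambda_\varphi(f_t),\qquad \Lambda_\varphi(f):=\frac12\iint\mathcal L\varphi(v,w)\,df(v)\,df(w).
\end{equation}
The double integral converges absolutely for every radial probability measure (Proposition \ref{prop:weak}). By a theorem of Desvillettes \cite{Desvillettes}, H-solutions satisfy \eqref{weak}. We denote by $\cR$ the set of radial probability measures with $\int|v|^2df=3$, and by $\cT=W_2^2$ the squared $2$-Wasserstein distance.

\begin{theorem}\label{thm:unique}
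For every $f_{in}\in\cR$ there is exactly one radial weak solution of \eqref{L} with initial datum $f_{in}$, and it takes values in $\cR$. If $f_{in}^n\in\cR$ and $\cT(f^n_{in},f_{in})\to0$, then $\cT(f^n_t,f_t)\to0$ locally uniformly in $t\ge0$.
\end{theorem}

\textbf{Remark.} The value $3$ is only a normalization, since any positive energy is reduced to it by scaling. The theorem covers data with a singularity $|v|^{-\beta}$, $2<\beta<3$, which have finite entropy and belong to neither $L^{3/2}$ nor $H^{-1/2}$. It also covers singular measures, including those with an atom at the origin. It does not settle the problem without symmetry, and it does not exclude a non-radial solution issued from a rough radial datum.

The second result is the contraction property behind Theorem \ref{thm:unique}. For a finite signed radial measure $f$ and $r>0$ define
\begin{equation}\label{AU}
U_f(r):=\int(r^2-|v|^2)_+\,df(v),\qquad A_f(r):=\frac23\int\min\Big(\frac1{|v|},\frac{|v|^2}{r^3}\Big)\,df(v).
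\end{equation}
The function $U_f$ determines $f$, and $A_f$ is the radial eigenvalue of the diffusion matrix $a*f$. We measure a perturbation $h$ of $f$, and the length of the segment from $f$ to $g$, by
\begin{equation}\label{norm}
\|h\|_f^2:=\int_0^\infty\frac{U_h(r)^2}{A_f(r)^2}\,dr,\qquad \ell(f,g):=\int_0^1\|f-g\|_{(1-\sigma)f+\sigma g}\,d\sigma .
\end{equation}
On the set $\cR_6$ of elements of $\cR$ with finite sixth moment, let
\[
\sd(f,g):=\inf\Big\{\sum_{j=0}^{n-1}\ell(f^j,f^{j+1})\ :\ n\ge1,\ f^j\in\cR_6,\ f^0=f,\ f^n=g\Big\}.
\]

\begin{theorem}\label{thm:contract}
The function $\sd$ is a finite distance on $\cR_6$. If $f_t$, $g_t$ are radial weak solutions of \eqref{L} with data $f_{in},g_{in}\in\cR_6$, then $t\mapsto\sd(f_t,g_t)$ is non-increasing. Moreover,
\begin{equation}\label{holder}
\sup_{t\ge0}\cT(f_t,g_t)\le C\,\cT(f_{in},g_{in})^{1/32},
\end{equation}
where $C$ depends only on an upper bound for the sixth moments of $f_{in}$ and $g_{in}$.
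\end{theorem}

In the radial class, \eqref{holder} removes the $L^1_tL^\infty_v$ hypothesis from the Coulomb estimates of \cite{Fournier,CDGT}. Its exponent, which we have not optimized, does not deteriorate in time.

The weight in \eqref{norm} has a simple interpretation. Near a dense cold core, friction pulls particles inwards at a speed proportional to $r^{-2}$, and this stretches perturbations at an unbounded rate. But $A_f$ grows along the same trajectories, partly because they approach the core and partly because the core is being heated. Lemma \ref{lem:key} shows that the factor $A_f^{-2}$ compensates for the stretching.

The radial form of the collision operator is classical \cite{RMJ}; see also \cite{BGP}, and \cite{GG} for the use of the mass function. Proving contractivity through the length of paths is the approach of Otto and Westdickenberg \cite{OW}. Weights depending on the solution, and the identification of weak solutions with semigroup trajectories through a local error estimate, are ideas from Bressan's theory of hyperbolic conservation laws \cite{Bressan}. The norm \eqref{norm} and its dissipation inequality appear to be new. From the regularity theory of \eqref{L} we use only the theorem of \cite{GS} quoted in Section \ref{sec:operator}.

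The last result concerns the Landau metric of Carrillo, Delgadino, Desvillettes and Wu \cite{CDDW}, for which \eqref{L} is formally the gradient flow of the entropy. With $\tilde\nabla\varphi:=|v-w|^{1+\gamma/2}K(v-w)(\nabla\varphi(v)-\nabla\varphi(w))$, it is given by
\[
\dLa(f,g)^2:=\inf\Big\{\frac12\int_0^1\!\!\iint|W_s|^2\,d\mu_s\,d\mu_s\,ds\ :\ \frac{d}{ds}\int\varphi\,d\mu_s=\frac12\iint\tilde\nabla\varphi\cdot W_s\,d\mu_s\,d\mu_s\Big\}.
\]
Here the equation holds for all $\varphi\in C_c^\infty(\R^3)$, the curve $\mu_s$ joins $f$ to $g$, and $\int|v|^2d\mu_s$ stays below a fixed constant, which we take to be at least $3$. Whether \eqref{L} contracts $\dLa$ is posed as an open problem in \cite{CDGT}.

\begin{theorem}\label{thm:landau}
Let $\gamma=-3$ or $\gamma=0$. For every $t>0$ and $C>0$ there are solutions $f$, $g$ of \eqref{L}, with unit mass, zero momentum and the same second moment, at most $3$, such that
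\[
\dLa(f_t,g_t)>C\,\dLa(f_0,g_0).
\]
For $\gamma=-3$ they can be taken smooth and radial.
\end{theorem}

Junn\'e, Winter and Yolda\c{s} \cite{JWY} showed that the entropy production need not decrease in the Coulomb case. Since it is formally the squared speed of a solution in $\dLa$, their result already indicates that contraction with $C=1$ fails when $\gamma=-3$.

\noindent\textbf{Organization of the paper.} Section \ref{sec:operator} describes the collision operator on radial measures. Section \ref{sec:dissipation} contains the dissipation inequality, which is used in Section \ref{sec:semigroup} to construct a stable semigroup. Theorems \ref{thm:unique}, \ref{thm:contract} and \ref{thm:landau} are proved in Sections \ref{sec:unique}, \ref{sec:contract} and \ref{sec:landau}.

\section{The collision operator for radial measures}\label{sec:operator}

Primes denote derivatives in $r$. For a finite signed radial measure $f$ set
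\[
M_f(r):=\int_{|v|\le r}df,\quad E_f(r):=\int_{|v|\le r}|v|^2df,\quad \Omega_f(r):=\int_{|v|>r}\frac{df}{|v|},\quad V_f(r):=\int_r^\infty\frac{U_f(s)}{s^4}\,ds.
\]
Dropping the index, we have $U=r^2M-E$ and $A=\frac23(\Omega+E/r^3)$. These two functions are locally Lipschitz on $(0,\infty)$, and almost everywhere
\begin{equation}\label{ids}
U'=2rM,\qquad A'=-\frac{2E}{r^4},\qquad A=V-\frac U{r^3},\qquad \Omega=\frac32V-\frac{U}{2r^3}-\frac{U'}{2r^2}.
\end{equation}
These identities are linear in $f$, and are checked directly when $f$ is carried by one sphere. For $f\in\cR$ the function $A$ is non-increasing, and
\begin{equation}\label{Aup}
E\le r^2M\le r^2,\qquad \Omega\le\frac32A,\qquad |rA'|\le3A,\qquad A\le\min\Big(\frac2{3r},\frac2{r^3}\Big),
\end{equation}
\begin{equation}\label{Alow}
E(L)\ge1\quad\Longrightarrow\quad A(r)\ge\frac23\max(r,L)^{-3}\quad\text{for all }r>0 .
\end{equation}
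If $h=f-g$ with $f,g\in\cR$, then $h$ has zero mass and zero energy, so that
\begin{equation}\label{ubounds}
U_h(r)=\int(|v|^2-r^2)_+\,dh,\qquad |U_h|\le\min(r^2,3),\qquad |M_h|\le\min(1,3r^{-2}).
\end{equation}

\begin{proposition}\label{prop:weak}
Let $\varphi\in C_c^\infty(\R^3)$ be radial and let $\psi(r):=\varphi'(r)/r$. Then $\Lambda_\varphi$ is well defined and narrowly continuous on radial probability measures, and
\begin{equation}\label{Lambda}
\Lambda_\varphi(f)=\int_{(0,\infty)}r\psi'A_f\,dM_f-2\int_0^\infty\psi'M_f\Omega_f\,dr .
\end{equation}
In particular, for $k\ge0$,
\begin{equation}\label{Lambdabound}
|\Lambda_\varphi(f)|\le3\,\sup_{r>0}\frac{|\psi'(r)|}{r^k}\int|v|^k\,df .
\end{equation}
\end{proposition}

\begin{proof}
Since $\mathcal L|v|^2=0$ and $D^2\varphi(0)$ is a multiple of the identity, $|\mathcal L\varphi|\le C\max(|v|,|w|)/|v-w|$. The average of $|v-w|^{-1}$ over $|v|=r$, $|w|=s$ is $1/\max(r,s)$. This gives absolute convergence.

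We have $a(z)=D^2|z|$. For $|v|=r$, the average of $|v-w|$ over $|w|=s$ equals $s+r^2/(3s)$ if $r\le s$, and $r+s^2/(3r)$ if $r\ge s$. Hence the average of $a(v-w)$ is $\frac2{3s}\Id$ when $r<s$. When $r>s$ it has trace $2/r$ and radial eigenvalue $2s^2/(3r^3)$. The average of $(v-w)/|v-w|^3$ is $0$ in the first case and $v/r^3$ in the second. As $\nabla\varphi=\psi v$ and $D^2\varphi=\psi\,\Id+\psi'\,v\otimes v/r$, the average of $\mathcal L\varphi$ over two spheres of radii $r<s$ is
\[
\frac2{3s}\Big(r\psi'(r)+\frac{r^2}{s}\psi'(s)-3\int_r^s\psi'\Big).
\]
The formula persists for $r=s>0$, because $|v-w|^{-1}$ is uniformly integrable on nearby spheres. Extended by symmetry, and by $0$ at $r=s=0$, it is a bounded continuous function of $(r,s)$. This proves the continuity of $\Lambda_\varphi$, and \eqref{Lambda} follows from Fubini's theorem. For \eqref{Lambdabound} use $rA_f\le\frac23$ and $\int_0^\infty r^k\Omega_f\,dr\le\int|v|^kdf$.
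\end{proof}

Fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. The truncated energy
\[
e_L(f):=\int|v|^2\zeta(|v|/L)\,df\le E_f(L)
\]
is narrowly continuous in $f$ and increases to the energy as $L\to\infty$.

\begin{lemma}\label{lem:moments}
$(i)$ There is an absolute constant $C_0$ such that every radial weak solution satisfies $|e_L(f_t)-e_L(f_0)|\le C_0t/L$. In particular, the energy is conserved.

$(ii)$ The sixth moment is bounded on $[0,T]$ in terms of $T$ and of its initial value.

$(iii)$ Let $f^n$ be radial weak solutions whose data lie in $\cR$ and converge narrowly to $f_0\in\cR$. Then a subsequence converges narrowly, locally uniformly in time, to a radial weak solution with datum $f_0$.
\end{lemma}

\begin{proof}
For $\varphi=|v|^2\zeta(|v|/L)$ we have $|\psi'|\le C/L$, so \eqref{Lambdabound} gives $(i)$. For $(ii)$, take $L\ge1$ and use first $\varphi=(1+|v|^2)^{3/2}\zeta(|v|/L)$, for which $|\psi'|\le C$, and then $\varphi=|v|^6\zeta(|v|/L)$, for which $|\psi'|\le Cr^3$. Let $L\to\infty$ in each case. In $(iii)$, the sequence is tight by $(i)$ and equicontinuous by \eqref{Lambdabound}. The continuity of $\Lambda_\varphi$ allows us to pass to the limit in the integrated form of \eqref{weak}.
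\end{proof}

We call $f\in\cR$ \emph{$\kappa$-regular} if it has a density and $M_f'(r)\le\kappa r$ almost everywhere. A solution is $\kappa$-regular if this holds at all times, and \emph{regular} if it is $\kappa$-regular for some $\kappa$. A $\kappa$-regular measure gives mass at least $1-\frac12-\frac3{16}$ to $\{\kappa^{-1/2}\le|v|\le4\}$. Therefore
\begin{equation}\label{Areg}
A_f(r)\ge c_\kappa(1+r)^{-3}.
\end{equation}

\begin{proposition}\label{prop:evol}
Every radial weak solution satisfies, in the sense of distributions in $r>0$,
\begin{equation}\label{Ueq}
\partial_tU_f=2rA_fM_f'-4M_f\Omega_f .
\end{equation}
A regular solution also satisfies $\partial_tA_f=\cQ(f)$, where
\begin{equation}\label{Q}
\cQ(f):=-\frac{2A_fM_f'}{r^2}+\frac{8M_f\Omega_f}{3r^3}+\frac43\int_r^\infty\Big(\frac{E_f}{s^6}+\frac{M_f}{s^4}\Big)M_f'\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Given $\phi\in C_c^\infty(0,\infty)$, the function $\varphi(v)=\int\phi(r)(r^2-|v|^2)_+dr$ is an admissible test function, with $\psi'=2\phi$. Thus \eqref{Lambda} gives \eqref{Ueq}. For a regular solution, we integrate by parts using $\Omega'=-M'/r$ and find
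\[
\partial_tV=\int_r^\infty\Big(\frac{2AM'}{s^3}-\frac{4M\Omega}{s^4}\Big)ds=-\frac{4M\Omega}{3r^3}+\int_r^\infty\Big(2A-\frac43\Omega+\frac{4M}{3s}\Big)\frac{M'}{s^3}\,ds .
\]
Since $2A-\frac43\Omega=\frac43E/s^3$ and $A=V-U/r^3$, this yields \eqref{Q}.
\end{proof}

For two radial weak solutions $f,g$ we will use the notation
\begin{equation}\label{notation}
\bar f:=\frac{f+g}2,\qquad h:=f-g,\qquad u:=U_h,\qquad q:=V_h,
\end{equation}
and write $M,E,\Omega,A$ for the functions associated with $\bar f$. The right-hand side of \eqref{Ueq} is quadratic, so $\partial_tu=2rAM_h'+2rA_hM'-4\Omega M_h-4M\Omega_h$. By \eqref{ids},
\begin{equation}\label{ueq}
\partial_tu=Au''+\Big(\frac{2M}{r^2}-\frac{A+2\Omega}r\Big)u'+\frac{2M}{r^3}u-6Mq+\Big(2rq-\frac{2u}{r^2}\Big)M'.
\end{equation}
In general $u''$ and $M'$ are measures, and they are multiplied here by continuous functions.

Regular solutions are provided by the following result \cite[Theorem 1.2]{GS}. \emph{If $0\le f_0\le Ce^{-\beta|v|^2}$ for some $C,\beta>0$, then \eqref{L} has a unique global classical solution with datum $f_0$. For $t>0$ it is a positive Schwartz function, and its Fisher information $I(f_t)=4\int|\nabla\sqrt{f_t}|^2dv$ is non-increasing.} By uniqueness, this solution is radial if $f_0$ is.

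\begin{lemma}\label{lem:regular}
Let $f_0\in\cR$ with $I(f_0)\le4\kappa$. There is a $\kappa$-regular solution with datum $f_0$ and $I(f_t)\le I(f_0)$ for all $t$.
\end{lemma}

\begin{proof}
Approximate $\sqrt{f_0}$ in $H^1\cap L^2(|v|^2dv)$ by radial functions $\phi_n\in C_c^\infty(\R^3)$, multiplied and dilated so that $\phi_n^2\in\cR$. Apply the quoted theorem to $\phi_n^2$. Lemma \ref{lem:moments}$(iii)$ and the lower semicontinuity of $I$ give a radial weak solution with $I(f_t)\le I(f_0)$. Finally, every radial density $f$ with finite Fisher information satisfies
\[
\sqrt{f(r)}\le\int_r^\infty|(\sqrt f)'|\,ds\le\Big(\frac{I(f)}{16\pi r}\Big)^{1/2},
\]
so that $M_f'=4\pi r^2f\le I(f)\,r/4$.
\end{proof}

\section{Dissipation of the weighted norm}\label{sec:dissipation}

The following pointwise inequality is the main step of the paper. We use the notation \eqref{notation}.

\begin{lemma}\label{lem:key}
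For two regular solutions we have, almost everywhere,
\begin{equation}\label{key}
\frac{2u\,\partial_tu}{A^2}-\frac{2u^2\cQ(\bar f)}{A^3}\le\Phi'-\frac{(u')^2}{A}-\frac{u^2}{5r^2A},
\end{equation}
where $\Phi=\Phi_1+\Phi_2+\Phi_3$ and
\[
\Phi_1:=\frac{2uu'}A+\Big(\frac{2M}{r^2A^2}-\frac4{rA}\Big)u^2,\qquad \Phi_2:=\frac{6r^4Mq^2}{A^2},\qquad \Phi_3:=-\frac{2Euq}{rA^2}.
\]
\end{lemma}

\begin{proof}
Introduce
\[
\theta:=\frac{2E}{3r^3A}\in[0,1],\qquad z:=\frac u{r^3},\qquad p:=\frac{u'}{r^2}.
\]
Then
\begin{equation}\label{theta}
rA'=-3\theta A,\qquad \Omega=\frac32(1-\theta)A,\qquad \frac Mr\ge\frac32\theta A,\qquad rq'=-z,\qquad E'=r^2M'.
\end{equation}

\textit{Step 1.} We separate a derivative from the left-hand side of \eqref{key}. We have
\[
\frac{2uu''}A=\Big(\frac{2uu'}A\Big)'-\frac{2(u')^2}A+\frac{A'}{A^2}(u^2)',\qquad A'-\frac{A+2\Omega}r=-\frac{4A}r .
\]
With $\beta:=\frac{2M}{r^2A^2}-\frac4{rA}$, equation \eqref{ueq} therefore gives
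\[
\frac{2u\,\partial_tu}{A^2}=\Phi_1'-\frac{2(u')^2}A-\beta'u^2+\frac{M}{A^2}\Big(\frac{4u^2}{r^3}-12uq\Big)+\frac{M'}{A^2}\Big(4ruq-\frac{4u^2}{r^2}\Big).
\]
By \eqref{theta}, and because the integral in \eqref{Q} is nonnegative for $\bar f$,
\[
\beta'=\frac{2M'}{r^2A^2}+\frac{(12\theta-4)M}{r^3A^2}+\frac{4-12\theta}{r^2A},\qquad
-\frac{2\cQ(\bar f)}{A^3}\le\frac{4M'}{r^2A^2}-\frac{8(1-\theta)M}{r^3A^2}.
\]
Hence the left-hand side of \eqref{key} is at most $\Phi_1'-r^4A^{-2}\mathcal D_1$, where
\[
\mathcal D_1:=A\big[2p^2+(4-12\theta)z^2\big]+\frac Mr\big[4\theta z^2+12zq\big]+M'\big[2z^2-4zq\big].
\]

\textit{Step 2.} The form $\mathcal D_1$ has no sign, and we correct it by two more derivatives. From \eqref{theta},
\begin{align*}
r^{-4}A^2\Phi_2'&=6M'q^2+\frac Mr\big[(24+36\theta)q^2-12zq\big],\\
r^{-4}A^2\Phi_3'&=-2M'zq-3\theta A\big[(6\theta-1)zq+pq-z^2\big].
\end{align*}
So the left-hand side of \eqref{key} is at most $\Phi'-r^4A^{-2}\mathcal D$, where
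\begin{align*}
\mathcal D:={}&A\big[2p^2-3\theta pq+(4-9\theta)z^2-3\theta(6\theta-1)zq\big]\\
&+\frac Mr\big[4\theta z^2+(24+36\theta)q^2\big]+M'\big[2z^2-6zq+6q^2\big].
\end{align*}

\textit{Step 3.} The bracket multiplying $M'$ is nonnegative. Put $\xi:=\theta q$. Since $M/r\ge\frac32\theta A$ and $\theta\le1$, the term containing $M/r$ is at least $A(6\theta^2z^2+90\xi^2)$. Thus
\begin{align*}
\frac{\mathcal D}A&\ge2p^2-3p\xi+(4-9\theta+6\theta^2)z^2-3(6\theta-1)z\xi+90\xi^2\\
&=p^2+(p^2-3p\xi+9\xi^2)+\Big(9\xi-\big(\theta-\tfrac16\big)z\Big)^2+\Big(5\big(\theta-\tfrac{13}{15}\big)^2+\tfrac{13}{60}\Big)z^2\ \ge\ p^2+\frac{z^2}5 .
\end{align*}
This is \eqref{key}.
\end{proof}

To treat data with only finite energy, we truncate the norm at infinity. For $L\ge1$ let
\[
\chi_L(r):=\min\big(1,(L/r)^8\big),\qquad \|h\|_{f,L}^2:=\int_0^\infty\chi_L\frac{U_h^2}{A_f^2}\,dr,
\]
and define $\ell_L$ from $\|\cdot\|_{f,L}$ as in \eqref{norm}. If $f\in\cR$ and $E_f(L)\ge1$, then \eqref{Aup} and \eqref{Alow} give
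\begin{equation}\label{weight}
\frac{\chi_L}{A_f^2}\le\frac{9L^8}{4\max(r,L)^2}\quad\text{for }r>0,\qquad \frac{\chi_L}{A_f^2}\ge\frac{L^8}{4r^2}\quad\text{for }r\ge L.
\end{equation}

\begin{lemma}\label{lem:two}
Let $f,g$ be $\kappa$-regular solutions with $E_{f_t}(L),E_{g_t}(L)\ge1$ on $[0,T]$, and let $\eta:=\sup_{t\le T}\sup_{r>0}|M_{h_t}(r)|$. Then for $t\le T$
\[
\|h_t\|_{\bar f_t,L}\le\exp\big((C_1L^{-3}+C_\kappa\eta^{1/6})\,t\big)\,\|h_0\|_{\bar f_0,L},
\]
where $C_1$ is an absolute constant and $C_\kappa$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
The functions $u$ and $A$ are locally Lipschitz in $(t,r)$, and $\Phi$ is locally Lipschitz in $r$. Since $\cQ$ is quadratic, $\partial_tA=\cQ(\bar f)+\frac14\cQ(h)$.

\textit{Step 1.} We claim that
\begin{equation}\label{Qh}
|\cQ(h)|\le C_\kappa\eta^{1/6}(1+r^{-1})A .
\end{equation}
In this step constants depend on $\kappa$. We have $\eta\le1$, $|M_h'|\le\kappa r$ and $|M_h|\le\min(\eta,\kappa r^2)$. The identities $E_h=r^2M_h-2\int_0^rsM_h\,ds$ and $\Omega_h=-M_h/r+\int_r^\infty s^{-2}M_h\,ds$ then give
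\begin{equation}\label{Ah}
|M_h|+r^{-2}|E_h|\le C\eta^{1/2}\min(r,1),\qquad |\Omega_h|+|A_h|\le C\eta^{1/2}.
\end{equation}
Also $|A_h|\le2A$. By \eqref{Areg},
\[
|A_h|/A\le C\min\big(1,\eta^{1/2}(1+r)^3\big)\le C\eta^{1/6}(1+r).
\]
This proves the bound \eqref{Qh} for the first term of $\cQ(h)$. The second term is at most $C\eta^{1/2}\min(r^{-1},r^{-3})$. So is the third, by \eqref{Ah}, if we use $|M_h'(s)|\le\kappa s$ when $r\le1$ and $\int|M_h'|\le2$ when $r\ge1$. In view of \eqref{Areg}, the claim follows.

For $r\le1$ and $\varepsilon>0$ we have $\frac{\varepsilon u^2}{rA^2}\le\frac{u^2}{5r^2A}+\frac{5\varepsilon^2u^2}{4A^3}$, and $A$ is bounded below by \eqref{Areg}. Combining this with \eqref{key} and \eqref{Qh}, we obtain almost everywhere in $r>0$
\begin{equation}\label{local}
\partial_t\frac{u^2}{A^2}\le\Phi'-\frac{(u')^2}A+C_\kappa\eta^{1/6}\frac{u^2}{A^2}.
\end{equation}

\textit{Step 2.} We integrate \eqref{local} against $\chi_L$. Let $N(t):=\|h_t\|^2_{\bar f_t,L}$. By \eqref{Alow} and \eqref{ubounds}, $\Phi=O(r^2)$ at the origin and $\Phi=O(r^4)$ at infinity, uniformly in time. There are therefore no boundary terms, and $\Phi'$ contributes $8\int_L^\infty\chi_L\Phi\,dr/r$. By \eqref{Aup} and Young's inequality, with an absolute constant $C$,
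\[
\frac{8\Phi}r\le\frac{(u')^2}A+C\,\frac{r^{-3}u^2+r^3q^2}{A^2}.
\]
For $r\ge L$, the Cauchy--Schwarz inequality and \eqref{weight} give $q^2\le L^{-8}r^{-5}N$. Using \eqref{weight} once more,
\[
\int_L^\infty\chi_L\frac{r^{-3}u^2+r^3q^2}{A^2}\,dr\le L^{-3}N+\frac94N\int_L^\infty r^{-4}dr\le2L^{-3}N.
\]
Hence $N(t)\le N(0)+(CL^{-3}+C_\kappa\eta^{1/6})\int_0^tN$, and Gronwall's lemma concludes the proof.
\end{proof}

\section{Construction of the semigroup}\label{sec:semigroup}

By Lemma \ref{lem:two}, with $L$ large, two regular solutions with the same datum coincide. Together with Lemma \ref{lem:regular}, this defines a semigroup $S_t$ on $\{f\in\cR:I(f)<\infty\}$. We now remove the dependence on $\kappa$ by cutting the segment between two data into short pieces.

\begin{proposition}\label{prop:semigroup}
$S_t$ extends to a semigroup on $\cR$ whose trajectories are radial weak solutions. If $f^n\to f$ narrowly in $\cR$, then $S_tf^n\to S_tf$ narrowly, locally uniformly in $t$. Moreover, if $f,g\in\cR$ and
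\begin{equation}\label{hypL}
L\ge\max(1,C_0T),\qquad e_L(f)>2,\qquad e_L(g)>2,
\end{equation}
then for $0\le t\le T$
\begin{equation}\label{stab}
\big\|r\chi_L^{1/2}\,(U_{S_tf}-U_{S_tg})\big\|_{L^2(0,\infty)}\le e^{C_1t/L^3}\,\ell_L(f,g).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1.} Suppose first that $I(f),I(g)\le4\kappa$. Given $n\ge1$, put
\[
f^j_t:=S_t\Big(\big(1-\tfrac jn\big)f+\tfrac jn\,g\Big),\qquad h^j_t:=f^{j+1}_t-f^j_t,\qquad \bar f^j_t:=\tfrac12\big(f^j_t+f^{j+1}_t\big).
\]
All these solutions are $\kappa$-regular, by convexity of $I$. By \eqref{hypL} and Lemma \ref{lem:moments}$(i)$, they satisfy $E(L)\ge1$ on $[0,T]$. Let $\eta_n\le1$ be the supremum of $|M_{h^j_t}(r)|$ over $j$, $r$ and $t\le T$. Lemma \ref{lem:two} gives
\begin{equation}\label{chain}
\|h_t^j\|_{\bar f^j_t,L}\le\exp\big((C_1L^{-3}+C_\kappa\eta_n^{1/6})\,t\big)\,\frac1n\,\|f-g\|_{\bar f^j_0,L}.
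\end{equation}

We claim that $\eta_n\to0$. By \eqref{chain} and \eqref{weight}, $U_{h^j_t}\to0$ in $L^2_{\mathrm{loc}}(0,\infty)$, uniformly in $j$ and $t$. The functions $M_{h^j_t}=U_{h^j_t}'/(2r)$ satisfy $|M_{h^j_t}'|\le\kappa r$ and $|M_{h^j_t}|\le\min(1,3r^{-2})$, so they form a precompact set for uniform convergence on $[0,\infty)$. Every limit point as $n\to\infty$ must vanish, which proves the claim.

Now sum \eqref{chain} over $j$. Since $1/A\ge r$, the sum of the left-hand sides dominates the left-hand side of \eqref{stab}. On the right we obtain a Riemann sum for $\ell_L(f,g)$. Letting $n\to\infty$ proves \eqref{stab} in this case.

\textit{Step 2.} Every $f\in\cR$ is a narrow limit of elements of $\cR$ with finite Fisher information. One may take
\begin{equation}\label{approx}
f^n:=\text{the law of }\sqrt{1-1/n}\,X+Z/\sqrt n,
\end{equation}
where $X$ has law $f$ and $Z$ is an independent standard Gaussian vector. For fixed $r$, both $U_f(r)$ and $A_f(r)$ are narrowly continuous in $f$. By \eqref{ubounds}, \eqref{weight} and dominated convergence, $\ell_L$ is therefore narrowly continuous on pairs satisfying \eqref{hypL}. Any given pair satisfies \eqref{hypL} for $L$ large.

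Let $f^n\to f$ narrowly in $\cR$, with $I(f^n)<\infty$. By Lemma \ref{lem:moments}$(iii)$, every subsequence of $S_tf^n$ has a further subsequence converging to a radial weak solution with datum $f$. By Step 1 and the continuity of $\ell_L$, the limit depends neither on the subsequence nor on the approximation. We call it $S_tf$. Estimate \eqref{stab} passes to the limit. The same compactness argument, now with \eqref{stab} available on all of $\cR$, gives the stated continuity. The identity $S_{t+s}=S_tS_s$ then extends by density.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

We must show that an arbitrary radial weak solution is a trajectory of $S_t$. No regularity of the solution is assumed in this section. We first show that, at a small time $t$, two solutions with the same datum differ very little outside a ball of radius slightly larger than $t^{1/3}$.

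\begin{lemma}\label{lem:tail}
Let $f,g$ be radial weak solutions with the same datum in $\cR$. For every integer $j\ge0$ there is a constant $C_j'$, depending only on $j$, such that
\[
N_j(t):=\int_0^\infty\omega_j\,u(t,r)^2\,dr\le C_j'\,t^j,\qquad \omega_j(r):=r^{-2}\min(1,r)^{3j}.
\]
\end{lemma}

\begin{proof}
For $j=0$ this follows from \eqref{ubounds}. Let $j\ge1$ and $\omega=\omega_j$; constants below depend on $j$. Then $|r\omega'|\le3j\omega$, the function $r^2\omega$ is non-decreasing, and
\[
N_*:=\int_0^\infty r^{-3}\omega u^2\,dr\le N_{j-1}.
\]
The function $u$ is continuous in $(t,r)$, and $\omega|u|\le3\min(r,r^{-2})$. By \eqref{Ueq} and \eqref{Aup}, $\partial_tu$ is at each time a measure bounded by $\frac83\,dM+8\,dr/r$. We may therefore test \eqref{ueq} with $\omega u$: mollify in $r$ with a compactly supported weight, then remove the mollification and the cutoff by dominated convergence. The boundary terms in the following integrations by parts vanish by \eqref{Aup} and \eqref{ubounds}. We get
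\begin{align*}
\frac12\frac{dN_j}{dt}={}&-\int\omega A(u')^2dr-\int\Big((\omega A)'+\omega\frac{A+2\Omega}r\Big)uu'\,dr+\int\frac{\omega M}{r^2}(u^2)'\,dr\\
&+\int\omega M\Big(\frac{2u^2}{r^3}-6uq\Big)dr+\int_{(0,\infty)}\omega\Big(2ruq-\frac{2u^2}{r^2}\Big)dM .
\end{align*}
The coefficient of $uu'$ in the second integral is bounded by $C\omega A/r$. So the first two terms together are at most $C\int\omega Au^2r^{-2}dr\le CN_*$. Since $dM\ge0$, the third is at most $-\int M(\omega/r^2)'u^2dr\le CN_*$.

For the fourth term, write $r^3q(r)=\int_1^\infty u(\lambda r)\lambda^{-4}d\lambda$. As $\omega(r/\lambda)\le\lambda^2\omega(r)$ for $\lambda\ge1$, the norm of $u(\lambda\,\cdot)$ in $L^2(r^{-3}\omega\,dr)$ is at most $\lambda^2N_*^{1/2}$. Minkowski's inequality gives $\int\omega r^3q^2dr\le N_*$, and the fourth term is at most $8N_*$.

For the last term we use $2ruq-2u^2/r^2\le\frac12r^4q^2$ and
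\[
q(r)^2\le N_*\int_r^\infty\frac{ds}{s^5\omega(s)}\le\frac{N_*}{2r^4\omega(r)} .
\]
It is thus at most $N_*/4$. Altogether $dN_j/dt\le CN_{j-1}$ and $N_j(0)=0$, and the lemma follows by induction.
\end{proof}

Inside the small ball, the weight $A^{-2}$ gains a power of the radius. This makes the error after a time $\tau$ of order $o(\tau)$.

\begin{lemma}\label{lem:error}
Let $f,g$ be radial weak solutions with the same datum in $\cR$. If $L\ge1$, $0<\tau\le\frac12$ and $E_{f_\tau}(L),E_{g_\tau}(L)\ge1$, then
\[
\ell_L(f_\tau,g_\tau)\le C\,\tau^{21/20}\log(1/\tau),
\]
where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
All functions are evaluated at time $\tau$. Put $R:=\tau^{3/10}<1$. Lemma \ref{lem:tail} with $j=30$ gives
\begin{equation}\label{outer}
\int_R^\infty r^{-2}u^2\,dr\le R^{-90}N_{30}(\tau)\le CR^{10}.
\end{equation}
We claim that
\begin{equation}\label{inner}
|u(r)|\le CR^3\big(A_f(r)+A_g(r)\big)\qquad\text{for }0<r\le R.
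\end{equation}
Fix such an $r$. By \eqref{ubounds},
\[
u(r)=\int(|v|^2-r^2)_+\,\zeta\Big(\frac{|v|}{2R}\Big)\,dh+\int\varphi(|v|)\,dh,\qquad \varphi(s):=(s^2-r^2)\Big(1-\zeta\Big(\frac s{2R}\Big)\Big).
\]
The first integral is bounded in absolute value by
\[
\int_{r<|v|\le2R}|v|^2\,d(f+g)\le8R^3\big(\Omega_f(r)+\Omega_g(r)\big)\le12R^3\big(A_f(r)+A_g(r)\big).
\]
For the second, let $\psi(s)=\varphi'(s)/s$. Then $\psi'$ is supported in $[R,2R]$ and bounded by $C/R$, and $\varphi(s)=\frac12\int\psi'(x)(s^2-x^2)_+dx$. By \eqref{ubounds} and \eqref{outer},
\[
\Big|\int\varphi\,dh\Big|=\frac12\Big|\int_R^{2R}\psi'u\,dx\Big|\le CR^{11/2}.
\]
Since $A_f(r)\ge\frac23L^{-3}$, this proves \eqref{inner}.

Let $A_\sigma:=(1-\sigma)A_f+\sigma A_g$ and $\sigma_*:=\min(\sigma,1-\sigma)$. On $(0,R)$ we have $|u|/A_\sigma\le CR^3/\sigma_*$ by \eqref{inner}, and also $|u|/A_\sigma\le CR^2$ by \eqref{Alow} and \eqref{ubounds}. On $(R,\infty)$ we use \eqref{weight} and \eqref{outer}. Hence
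\[
\ell_L(f_\tau,g_\tau)\le CR^{1/2}\int_0^1\min\Big(\frac{R^3}{\sigma_*},R^2\Big)d\sigma+CR^5\le CR^{7/2}\big(1+\log(1/R)\big),
\]
and $R^{7/2}=\tau^{21/20}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Existence is given by Proposition \ref{prop:semigroup}. Let $f$ be any radial weak solution with datum $f_{in}\in\cR$. It stays in $\cR$ by Lemma \ref{lem:moments}. Fix $T>0$ and choose $L\ge\max(1,C_0T)$ with $e_L(f_{in})-C_0T/L>2$. Let $\tau=T/n\le\frac12$ and $t_j=j\tau$. By the semigroup property,
\[
f_T-S_Tf_{in}=\sum_{j=0}^{n-1}\Big(S_{T-t_{j+1}}f_{t_{j+1}}-S_{T-t_{j+1}}S_\tau f_{t_j}\Big).
\]
The measures $f_{t_{j+1}}$ and $S_\tau f_{t_j}$ satisfy \eqref{hypL}, by Lemma \ref{lem:moments}$(i)$. They are the values at time $\tau$ of two radial weak solutions with datum $f_{t_j}$. Thus \eqref{stab} and Lemma \ref{lem:error} give
\[
\big\|r\chi_L^{1/2}(U_{f_T}-U_{S_Tf_{in}})\big\|_{L^2}\le Ce^{C_1T}\,n\,\tau^{21/20}\log(1/\tau)=CTe^{C_1T}\,\tau^{1/20}\log(1/\tau).
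\]
Letting $n\to\infty$, we find $f_T=S_Tf_{in}$.

Continuous dependence follows from Proposition \ref{prop:semigroup}. Indeed, all elements of $\cR$ have the same second moment, so narrow convergence and convergence in $\cT$ agree on $\cR$.
\end{proof}

\section{Proof of Theorem \ref{thm:contract}}\label{sec:contract}

We begin by comparing $\sd$ with the Wasserstein distance.

\begin{lemma}\label{lem:compare}
Let $f,g\in\cR_6$ have sixth moments at most $B$. Then
\[
c\,\cT(f,g)^2\le\sd(f,g)\le\ell(f,g)\le C_B\,\cT(f,g)^{1/16},
\]
where $c>0$ is an absolute constant. In particular, $\sd$ is a finite distance on $\cR_6$.
\end{lemma}

\begin{proof}
Let $u=U_{f-g}$ and $W=\cT(f,g)^{1/2}\le2\sqrt3$. For an optimal coupling $(X,Y)$ we have $|u|\le\mathbb E\big||X|^2-|Y|^2\big|\le2\sqrt3\,W$. By \eqref{ubounds}, also $|u|\le Br^{-4}$. Every convex combination of $f$ and $g$ satisfies $E(B^{1/4})\ge1$. Hence, by \eqref{Alow},
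\[
\ell(f,g)^2\le C_B\int_0^\infty\min(W,r^{-4})^2(1+r)^6\,dr\le C_BW^{1/4}.
\]

For the lower bound, $1/A\ge r$ and the triangle inequality give $\|ru\|_{L^2}\le\sd(f,g)$. Put $\tilde u(x):=u(\sqrt x)$. Then $\tilde u'$ is the difference of the distribution functions of $|v|^2$ under $f$ and $g$, and $\int(1+x)\,d|\tilde u''|\le8$. Couple $f$ and $g$ by using the same direction and the monotone coupling of the radii. Since $|r-s|^2\le|r^2-s^2|$, we get $\cT(f,g)\le\int_0^\infty|\tilde u'|\,dx$.

Let $\varepsilon>0$ and $x_\varepsilon:=x+\varepsilon(1+x)$. For almost every $x$,
\[
|\tilde u'(x)|\le\frac{|\tilde u(x)|+|\tilde u(x_\varepsilon)|}{\varepsilon(1+x)}+|\tilde u''|\big([x,x_\varepsilon]\big).
\]
We integrate this inequality, noting that $dx_\varepsilon/(1+x_\varepsilon)=dx/(1+x)$:
\[
\cT(f,g)\le\frac2\varepsilon\int_0^\infty\frac{|\tilde u|}{1+x}\,dx+8\varepsilon=\frac4\varepsilon\int_0^\infty\frac{r|u|}{1+r^2}\,dr+8\varepsilon\le\frac C\varepsilon\|ru\|_{L^2}+8\varepsilon .
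\]
Optimizing in $\varepsilon$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contract}]
By Theorem \ref{thm:unique}, the solutions are trajectories of $S_t$, which preserves $\cR_6$ by Lemma \ref{lem:moments}$(ii)$. We show that
\begin{equation}\label{segment}
\sd(S_tf,S_tg)\le\ell(f,g)\qquad\text{for }f,g\in\cR_6 .
\end{equation}

Suppose first that $f$ and $g$ have finite Fisher information, and return to \eqref{chain}. That inequality holds for all large $L$, and $\eta_n$ does not depend on $L$. We let $L\to\infty$, sum over $j$, and then let $n\to\infty$. This gives
\[
\limsup_{n\to\infty}\sum_j\|h^j_t\|_{\bar f^j_t}\le\ell(f,g).
\]
The sixth moments of the $f^j_t$ are bounded uniformly in $j$ and $n$. So $|U_{h_t^j}|\le Cr^{-4}$, and by \eqref{ids} and \eqref{Ah} we have $|A_{h^j_t}|\le C\min(\eta_n^{1/2},r^{-7})$. In view of \eqref{Areg}, $A_{h^j_t}/A_{\bar f^j_t}\to0$ uniformly in $r$ and $j$. Consequently $\ell(f^j_t,f^{j+1}_t)\le(1+o(1))\|h^j_t\|_{\bar f^j_t}$ uniformly in $j$, and \eqref{segment} follows.

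For general $f,g\in\cR_6$ we use the approximations \eqref{approx}, which have bounded sixth moments. Then $\ell(f^n,g^n)\to\ell(f,g)$ by dominated convergence, with the bounds from the proof of Lemma \ref{lem:compare}. Also $\sd(S_tf^n,S_tf)\to0$, by Theorem \ref{thm:unique} and Lemmas \ref{lem:moments}$(ii)$ and \ref{lem:compare}, and likewise for $g$. This proves \eqref{segment}.

Applying \eqref{segment} to each piece of a polygonal path gives $\sd(S_tf,S_tg)\le\sd(f,g)$. Monotonicity in time follows from the semigroup property. Finally, by Lemma \ref{lem:compare},
\[
c\,\cT(f_t,g_t)^2\le\sd(f_t,g_t)\le\sd(f_{in},g_{in})\le C_B\,\cT(f_{in},g_{in})^{1/16}.
\]
The constant $c$ does not depend on the moments at time $t$, so this is \eqref{holder}.
\end{proof}

\section{Proof of Theorem \ref{thm:landau}}\label{sec:landau}

For $\varphi\in C_c^\infty(\R^3)$ let $\mathcal A(\mu,\varphi):=\frac12\iint|\tilde\nabla\varphi|^2d\mu\,d\mu$. Every curve admissible in the definition of $\dLa$ satisfies
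\begin{equation}\label{dual}
\Big|\int\varphi\,d(\mu_s-\mu_0)\Big|^2\le\sup_{0\le\sigma\le1}\mathcal A(\mu_\sigma,\varphi)\cdot\frac12\int_0^1\!\!\iint|W_\sigma|^2\,d\mu_\sigma\,d\mu_\sigma\,d\sigma,\qquad 0\le s\le1 .
\end{equation}
This will provide the lower bounds.

\begin{proof}[Proof for $\gamma=-3$]
We let a thin shell fall onto a cold Maxwellian, and compare this solution with a translate of itself in time. Fix $t>0$ and $\delta\in(0,1)$. The constants $c,C$ below depend only on $t$, while the terms $O(\cdot)$ and $o(1)$ refer to $\varepsilon\to0$ with $\delta$ and the test function fixed.

Let $\rho$ be a radial probability density supported in $\{6t+\delta^3\le|v|^3\le6t+8\delta^3\}$, with $\sqrt\rho$ smooth. Let $G_\varepsilon$ be the centered Gaussian with covariance $\varepsilon\,\Id$, and let $f$ be the classical solution with
\[
f_0=(1-\varepsilon)G_\varepsilon+\varepsilon\rho .
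\]
Its energy is at most $C\varepsilon$. Hence, at all times,
\begin{equation}\label{cold}
A_f+\Omega_f\le C\varepsilon r^{-3},\qquad 1-M_f\le C\varepsilon r^{-2}.
\end{equation}

\textit{Step 1.} We bound the speed at time $0$ from above. The entropy production is $D(f)=\frac12J(f\otimes f)$, where
\[
J(F):=\iint\frac{\big|a(v-w)^{1/2}(\nabla_v-\nabla_w)F\big|^2}{F}\,dv\,dw
\]
is convex and homogeneous of degree one, hence subadditive. Since $a(v-w)v=a(v-w)w$, we have $J(G_\varepsilon\otimes G_\varepsilon)=0$ and
\[
J(G_\varepsilon\otimes\rho)=\int A_{G_\varepsilon}(|w|)\Big(\frac{|w|}\varepsilon+\frac{\rho'}\rho\Big)^2\rho\,dw,\qquad A_{G_\varepsilon}(r)\le\frac{2\varepsilon}{r^3}.
\]
Thus $D(f_0)\le\varepsilon J(G_\varepsilon\otimes\rho)+\varepsilon^2D(\rho)\le2(6t)^{-1/3}+o(1)$.

The inequality $\sup_v\int\phi(w)^2|v-w|^{-1}dw\le C\|\phi\|_{H^1}^2$ shows that $D$ is a continuous function of $\sqrt f\in H^1$, bounded on bounded sets. Since $I(f_s)\le I(f_0)$, we have $\sqrt{f_s}\to\sqrt{f_0}$ strongly in $H^1$ as $s\to0$. The solution itself, reparametrized, is an admissible curve, and gives $\dLa(f_s,f_{s+\tau})^2\le\tau\int_s^{s+\tau}D(f_\sigma)\,d\sigma$. For small $\varepsilon$ we conclude that
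\begin{equation}\label{speed0}
\limsup_{\tau\to0}\tau^{-1}\dLa(f_0,f_\tau)\le C,\qquad \lim_{\tau\to0}\dLa(f_t,f_{t+\tau})=0 .
\end{equation}

\textit{Step 2.} We locate the shell at time $t$. If a radial test function $\varphi$ is constant near the origin, then \eqref{Lambda} and \eqref{cold} give
\begin{equation}\label{transport}
\Lambda_\varphi(f_s)=-2\int_0^\infty\psi'\Omega_{f_s}\,dr+O(\varepsilon^2)=-2\int\frac{\varphi'(|v|)}{|v|^2}\,df_s+O(\varepsilon^2).
\end{equation}
Apply this to $\varphi_s(v)=\phi(|v|^3-6(t-s))$, $0\le s\le t$, with $\phi\in C_c^\infty(0,\infty)$. The term $\partial_s\varphi_s$ cancels the main term of \eqref{transport}, so
\[
\int\phi(|v|^3)\,df_t=\varepsilon\int\phi(|v|^3-6t)\,\rho\,dv+O(\varepsilon^2).
\]
Therefore $\varepsilon^{-1}f_t$ converges vaguely on $\R^3\setminus\{0\}$ to a probability measure carried by $\{\delta\le|v|\le2\delta\}$.

\textit{Step 3.} We bound the speed at time $t$ from below. Choose a radial test function $\varphi$, constant near the origin, with $\varphi'=-1$ on $[\delta,2\delta]$. For small $\varepsilon$, Step 2 and \eqref{cold} give
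\[
\Lambda_\varphi(f_t)\ge\frac{\varepsilon}{4\delta^2},\qquad \mathcal A(f_t,\varphi)\le2\int A_{f_t}(\varphi')^2\,dM_{f_t}\le\frac{C\varepsilon^2}{\delta^3}.
\]
For every test function, $|\tilde\nabla\varphi|^2$ extends to a bounded continuous function on $\R^6$. So $\mathcal A(\cdot,\varphi)$ is bounded and narrowly continuous. By \eqref{dual} and \eqref{speed0}, almost optimal curves from $f_t$ to $f_{t+\tau}$ converge narrowly to $f_t$ as $\tau\to0$, uniformly in their parameter. Using \eqref{dual} again,
\[
\liminf_{\tau\to0}\tau^{-1}\dLa(f_t,f_{t+\tau})\ge\frac{\Lambda_\varphi(f_t)}{\mathcal A(f_t,\varphi)^{1/2}}\ge c\,\delta^{-1/2}.
\]
Compare this with \eqref{speed0}. The theorem follows with $g_s:=f_{s+\tau}$, by choosing first $\delta$, then $\varepsilon$, and then $\tau$ small.
\end{proof}

\begin{proof}[Proof for $\gamma=0$]
Here we rotate a small mass which carries all the energy. For a unit vector $e$ and $R\ge2$, put $\varepsilon:=3/R^2$ and
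\[
f_0^e:=(1-\varepsilon)\delta_0+\frac\varepsilon2\big(\delta_{Re}+\delta_{-Re}\big).
\]
Let $e(s)$, $0\le s\le1$, be the quarter circle from $e_1$ to $e_2$ at constant speed. The curve $\mu_s=f_0^{e(s)}$ is admissible with
\[
W_s(\pm Re(s),0)=-W_s(0,\pm Re(s))=\pm\frac{\dot e(s)}{1-\varepsilon},
\]
and $W_s=0$ at all other pairs. Indeed, the two terms containing $\nabla\varphi(0)$ cancel. Hence
\[
\dLa(f_0^{e_1},f_0^{e_2})^2\le\frac{\pi^2\varepsilon}{4(1-\varepsilon)}\longrightarrow0\qquad\text{as }R\to\infty .
\]

As recalled in \cite[Section 2]{CDGT}, the solution $f^e$ of \eqref{L} with this datum is the solution of the linear equation
\[
\partial_tf=\operatorname{div}\Big(\big[|v|^2K(v)+3\,\Id-\mathbb P(t)\big]\nabla f+2vf\Big),\qquad \mathbb P(t)=\Id+\exp(-12t)\,(3\,e\otimes e-\Id).
\]
Its coefficients do not depend on $R$. By linearity, as $R\to\infty$, $f_t^e$ converges in total variation to the solution $k_t^e$ of the same linear equation with datum $\delta_0$. The traceless part $\mathbb B(t)$ of $\int v\otimes v\,dk^e_t$ satisfies $\dot{\mathbb B}=-10\,\mathbb B-2(\mathbb P-\Id)$ and $\mathbb B(0)=0$. Thus
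\[
\mathbb B(t)=\big(\exp(-12t)-\exp(-10t)\big)(3\,e\otimes e-\Id),
\]
and $k_t^{e_1}\ne k_t^{e_2}$ for $t>0$. Choose $\varphi\in C_c^\infty(\R^3)$ which separates these two measures. As $|\tilde\nabla\varphi|\le C|v-w|$, the quantity $\mathcal A(\mu,\varphi)$ is bounded on measures with bounded second moment. By \eqref{dual}, $\liminf_{R\to\infty}\dLa(f_t^{e_1},f_t^{e_2})>0$. Taking $R$ large finishes the proof.
\end{proof}

\end{document}
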